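# A Determinant Inequality and Optimal Bounds for the Control Energy of Complex Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the worst-case energy needed to steer a linear network with $n$ nodes by acting on $m$ of them. Bof, Baggio and Zampieri bounded this energy in terms of a spectral gap and of the heterogeneity of the node centralities. We prove a determinant inequality for the controllability Gramian that holds for every matrix. It strengthens their theorem, removes its primitivity hypothesis, and yields the optimal bound in their parameters (up to a factor two if $m$ does not divide $n-1$). For stochastic networks it eliminates both the gap and the centrality: the energy is at least exponential in $\Delta/m$, where $\Delta$ is the distance from the permutation matrices. On lattices the inequality gives the exact exponential rate under optimal placement of the control nodes. Finally, we show that controlling a fixed fraction of the nodes need not keep the energy bounded, and we determine when it does for homogeneous reversible networks.

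## I. Introduction

Large interconnected systems can usually be actuated at only a few of their units. Structural methods decide whether these units suffice to reach every state [2], but they ignore the size of the required input. The standard worst-case measure of that size is the inverse of the smallest eigenvalue of the controllability Gramian $\mathcal W_{\mathcal K,T}$. Yan et al. [3] found that it typically grows exponentially in $n/m$. Surveys of the subject are given in [4], [5].

Several rigorous versions of this observation are known. Pasqualetti, Zampieri and Bullo [6] proved one for diagonalizable matrices with many eigenvalues well inside the unit disk, at the price of the condition number of the eigenvectors. Olshevsky [7] replaced disks by sets of small logarithmic capacity, for short horizons. Bianchin, Pasqualetti and Zampieri [8] treated certain networks of sublinear diameter. Rational approximation gives strong decay estimates for matrices close to normal [9], [10], while the bound of [11] tolerates non-normality but is not exponential in $n/m$. For a single input, Baggio and Zampieri [12] computed exact exponential rates.

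Our starting point is the theorem of Bof, Baggio and Zampieri [1]. If $A$ is non-negative, irreducible and marginally stable, and $AA^\top$ is primitive, then

$$\lambda_{\min}(\mathcal W_{\mathcal K,T})\le \kappa\,\frac{\sigma_2^{\,n/m}}{\sigma_2^2(1-\sigma_2)}. \tag{1}$$

Here $\kappa$ measures the heterogeneity of the centralities and $1-\sigma_2$ is a spectral gap. The bound is uninformative when $\kappa$ is large or the gap is small.

We replace (1) by an inequality with no hypothesis on $A$ (Theorem 1), and use it to find the best bound in terms of $n,m,\kappa,\sigma_2$ (Theorem 2). For stochastic matrices we obtain bounds involving neither $\kappa$ nor $\sigma_2$ (Theorem 3). We also prove two converse results. Theorem 4 concerns the question, left open in [1], of whether a fixed fraction of control nodes keeps the energy bounded. Theorem 5 shows that Theorem 1 gives the exact exponent on lattices of every dimension.

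***Paper structure.*** Section II collects the tools and Section III proves the main result. Section IV treats stochastic and reversible matrices, Section V gives examples, and Section VI lists what remains open. The longer proofs are in the appendices.

***Notation.*** We write $e_i$ for the canonical vectors and $\mathbf 1$ for the all-ones vector. The symbols $\|\cdot\|$ and $\|\cdot\|_F$ denote the Euclidean (or spectral) and Frobenius norms, and $\preceq$ is the positive semidefinite order.

## II. Preliminary facts

The following setting, taken from [1], is assumed only where stated.

**Assumption 1.** The matrix $A\in\mathbb R^{n\times n}$ is non-negative and irreducible, and its powers are bounded.

Let $v,w$ be the positive right and left eigenvectors of the Perron root $\lambda_1\le1$. Put

$$\pi_i=\frac{w_i}{v_i},\qquad \Pi=\operatorname{diag}(\pi),\qquad \kappa=\frac{\max_i\pi_i}{\min_i\pi_i},\qquad \tilde A=\Pi^{1/2}A\Pi^{-1/2}.$$

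Let $\sigma_1\ge\dots\ge\sigma_n$ be the eigenvalues of $\tilde A\tilde A^\top$. The next lemma is contained in Lemma 1 and Proposition 1 of [1].

**Lemma 1.** *Under Assumption 1, $\sigma_1=\lambda_1^2\le1$, and $\|(A^\top)^tx\|^2\le\kappa\sigma_2^t\|x\|^2$ for all $x\perp v$ and $t\ge0$.*

We also need a special case of Fiedler's inequality [13], proved in Appendix A.

**Lemma 2.** *Let $X\in\mathbb R^{n\times n}$ and $Y\in\mathbb R^{n\times m}$, with $m\le n$ and $\|Y\|^2\le y$. If $s_1\ge\dots\ge s_n$ are the eigenvalues of $XX^\top$, then*

$$\det(XX^\top+YY^\top)\le\prod_{j\le n-m}s_j\prod_{j>n-m}(s_j+y).$$

## III. The main result

The system $x(t+1)=Ax(t)+Bu(t)$ has the Gramian

$$\mathcal W_T=\sum_{t=0}^{T-1}A^tBB^\top(A^\top)^t .$$

The largest energy needed to reach a unit vector from the origin in $T$ steps is $1/\lambda_{\min}(\mathcal W_T)$. For a set $\mathcal K$ of control nodes we take $B=B_{\mathcal K}$, the matrix with columns $e_i$, $i\in\mathcal K$, and we write $\mathcal W_{\mathcal K,T}$. Define

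$$\Lambda(A,m)=\sup_{|\mathcal K|=m,\ T\ge1}\lambda_{\min}(\mathcal W_{\mathcal K,T}).$$

This quantity is non-decreasing in $m$. When proving upper bounds on it we may assume that the Gramian is nonsingular.

**Theorem 1.** *Let $A$ and $B$ be arbitrary real matrices, and suppose that $\mathcal W_T\succeq\omega I$ with $\omega>0$. Then, for every $z\in(-1,1)$,*

$$\det\Big((A-zI)(A-zI)^\top+\frac{1-z^2}{\omega}\,BB^\top\Big)\ \ge\ \det(I-zA)^2 . \tag{2}$$

*In particular, $\det(AA^\top+\omega^{-1}BB^\top)\ge1$.*

*Proof.* Write $W=\mathcal W_T$, $X=A-zI$ and $Y=\sqrt{1-z^2}\,B$. We have $W\preceq\mathcal W_{T+1}=AWA^\top+BB^\top$. Expanding the products gives

$$(I-zA)W(I-zA)^\top=XWX^\top+(1-z^2)(W-AWA^\top)\preceq XWX^\top+YY^\top .$$

Suppose that $X$ is invertible, and put $Z=X^{-1}Y$. Taking determinants and using $W^{-1}\preceq\omega^{-1}I$, we get

$$\begin{aligned}
\det(I-zA)^2\det W&\le(\det X)^2\det W\,\det(I+Z^\top W^{-1}Z)\\
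&\le(\det X)^2\det W\,\det(I+\omega^{-1}Z^\top Z)\\
&=\det W\,\det(XX^\top+\omega^{-1}YY^\top).
\end{aligned}$$

Now cancel $\det W$. The finitely many $z$ for which $X$ is singular follow by continuity. ∎

**Remark 1.** The Popov–Belevitch–Hautus test says that controllability makes the left side of (2) nonzero. Theorem 1 says how large it must be for a given energy. The shift by $z$ is the standard device behind the estimates in [9], [10]. We use it to compare determinants instead of norms, and this is why no condition number appears.

We now improve (1). Set $\kappa_{\mathcal K}=\max_{i\in\mathcal K}\pi_i/\min_i\pi_i\le\kappa$.

**Theorem 2.** *Let $1\le m\le n-1$.*

*(i) Let $A$ satisfy Assumption 1 and $\sigma_{n-m+1}<1$, and put $g=(\sigma_1\cdots\sigma_{n-m})^{1/m}$. For all $T$ and all $\mathcal K$ with $m$ elements,*

$$\lambda_{\min}(\mathcal W_{\mathcal K,T})\le\frac{\min\{1,\ \kappa_{\mathcal K}\,g\}}{1-g\,\sigma_{n-m+1}} . \tag{3}$$

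*(ii) Fix $\kappa\ge1$ and $\sigma\in(0,1)$, and put*

$$N=\Big\lceil\frac{n-1}{m}\Big\rceil,\qquad F=\frac{\min\{1,\ \kappa\sigma^{N-1}\}}{1-\sigma^N}.$$

*Consider all $n\times n$ matrices satisfying Assumption 1 with heterogeneity $\kappa$ and $\sigma_2=\sigma$. The supremum of $\Lambda(A,m)$ over them lies in $[F,2F]$, and it equals $F$ if $m$ divides $n-1$.*

*Proof.* (i) Let $W=\mathcal W_{\mathcal K,T}$, $B=B_{\mathcal K}$ and $\omega=\lambda_{\min}(W)$. The pair $(\tilde A,\Pi^{1/2}B)$ has the Gramian $\Pi^{1/2}W\Pi^{1/2}\succeq\omega(\min_i\pi_i)I$. Theorem 1 with $z=0$ and Lemma 2 give

$$1\le g^m\big(\sigma_{n-m+1}+\kappa_{\mathcal K}/\omega\big)^m .$$

This is (3) with numerator $\kappa_{\mathcal K}g$. For the numerator $1$ we may assume $\omega>1$. Taking determinants in $0\preceq W-BB^\top\preceq AWA^\top$ gives

$$(1-1/\omega)^m\le\det(I-B^\top W^{-1}B)\le(\det A)^2=\prod_j\sigma_j\le(g\,\sigma_{n-m+1})^m,$$

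which completes (3).

(ii) *Upper bound.* Let $q=(n-1)/m$. Since $g\le\sigma^{q-1}$ and $\sigma_{n-m+1}\le\sigma$, part (i) gives

$$\Lambda(A,m)\le\frac{\min\{1,\kappa\sigma^{q-1}\}}{1-\sigma^q}. \tag{4}$$

If $q$ is an integer, the right side is $F$.

Otherwise $2\le N\le2q$, so (4) gives both $\Lambda\le2/(1-\sigma^N)$ and $\Lambda\le\kappa\sigma^{N-1}/(\sigma-\sigma^N)$. We add the dimension count of [1]. Since $1+(N-1)m<n$, some unit vector $x$ is orthogonal to $v$ and to the columns of $A^tB$ for all $t<N-1$. Lemma 1 then gives $x^\top Wx\le\kappa\sigma^{N-1}/(1-\sigma)$. One of the numbers $\sigma-\sigma^N$ and $1-\sigma$ is at least $(1-\sigma^N)/2$, so $\Lambda\le2F$.

*Lower bound.* We perturb weighted cycles, whose Gramians are diagonal (see [14]). Let the permutation matrix $Q$ fix node $n$ and split the other nodes into $m$ cycles of length at most $N$. Let $\mathcal K$ contain one node from each of these cycles. Put $\pi_i=\kappa$ on $\mathcal K$ and $\pi_i=1$ elsewhere. Let $\rho=\sqrt\sigma$, let $r$ be the unit vector proportional to $(\varepsilon,\dots,\varepsilon,1)^\top$ with $\varepsilon>0$, and define

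$$A=\Pi^{-1/2}\big(\rho Q+(1-\rho)rr^\top\big)\Pi^{1/2}.$$

Since $Qr=r$, this positive matrix has Perron root $1$, with $v=\Pi^{-1/2}r$ and $w=\Pi^{1/2}r$. Its heterogeneity is therefore $\kappa$, and $\sigma_2=\dots=\sigma_n=\sigma$. Moreover,

$$A^t=A_0^t+(1-\rho^t)vw^\top,\qquad A_0=\rho\,\Pi^{-1/2}Q\,\Pi^{1/2}.$$

Let $x$ be a limit point, as $T\to\infty$, of unit vectors minimizing the quadratic form of $\mathcal W_{\mathcal K,T}$. Since the Gramians increase with $T$,

$$\sum_{t\ge0}\|B^\top(A^\top)^tx\|^2\le\Lambda(A,m)<\infty .$$

The terms converge to $\|B^\top w\|^2(v^\top x)^2$, so $x\perp v$. Hence the sum equals $x^\top W^0x$, where $W^0$ is the infinite-horizon Gramian of $(A_0,B)$.

The matrix $W^0$ is diagonal. Along a cycle of length $\ell$ its entries are $1/(1-\sigma^\ell)$ and $\kappa\sigma^t/(1-\sigma^\ell)$ for $0<t<\ell$, and all of these are at least $F$. Finally, $x\perp v$ gives $x_n^2\le n\varepsilon^2$. Thus $\Lambda(A,m)\ge(1-n\varepsilon^2)F$, and we let $\varepsilon\to0$. ∎

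**Remark 2.** Bound (4) already implies (1). Bound (3) is stronger because it uses the product of the $\sigma_j$. It remains exponentially small in $n/m$, even when $\sigma_2=1$, provided that $\kappa$ is bounded and a fixed fraction of the $\sigma_j$ stay away from $1$.

**Remark 3.** If $A$ is column-stochastic, then $\kappa_{\mathcal K}=\max_iv_i/\min_{i\in\mathcal K}v_i$. So (3) is most restrictive when all control nodes are central. This agrees with the simulations of [1], in which the least central nodes performed best, although an upper bound cannot prove that observation.

## IV. Stochastic matrices, permutations and reversible matrices

For a column-stochastic matrix $A$, define the lazy version $A_\alpha=\alpha I+(1-\alpha)A$, where $0\le\alpha<1$. Define also

$$\Delta(A)=n-\max_\tau\sum_jA_{\tau(j)j},$$

where $\tau$ ranges over all permutations. This is half the entrywise $\ell^1$ distance from $A$ to the nearest permutation matrix.

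**Theorem 3.** *Let $1\le m\le n-1$.*

*(i) Every real matrix with $\|A\|_F^2\le n-m$ satisfies*

$$\Lambda(A,m)\le\Big(\frac{\|A\|_F^2}{n-m}\Big)^{\frac nm-1}\le\exp\Big(1-\frac{n-\|A\|_F^2}{m}\Big). \tag{5}$$

*(ii) Every column-stochastic matrix with $\Delta(A)>3m$ satisfies*

$$\Lambda(A,m)\le\exp\Big(\frac32-\frac{\Delta(A)}{2m}\Big). \tag{6}$$

*For column-stochastic $A$, the same expressions multiplied by $\frac{1+\alpha}{1-\alpha}$ bound $\Lambda(A_\alpha,m)$.*

*Proof.* Put $H=AA^\top+\mu B_{\mathcal K}B_{\mathcal K}^\top$, where $\mu=1/\lambda_{\min}(\mathcal W_{\mathcal K,T})$. Theorem 1 gives $\det H\ge1$.

For the lazy version, apply (2) to $A_\alpha$ with $z=\alpha$ and divide by $(1-\alpha)^{2n}$. With $\mu=\frac{1+\alpha}{1-\alpha}/\lambda_{\min}(\mathcal W_{\mathcal K,T})$, where the Gramian is now that of $A_\alpha$, this gives

$$\det H\ge\det\big((1+\alpha)I-\alpha A\big)^2\ge1,$$

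because the eigenvalues of $A$ lie in the closed unit disk. In both cases it therefore suffices to bound $1/\mu$ using $\det H\ge1$.

(i) Let $\theta=\|A\|_F^2/(n-m)$, which lies in $(0,1]$. The arithmetic–geometric mean inequality gives $\operatorname{tr}H\ge n$, hence $\mu\ge1\ge\theta$. Let $D$ be diagonal, with entries $\theta/\mu$ on $\mathcal K$ and $1$ elsewhere. Then $\operatorname{tr}(DH)\le\|A\|_F^2+m\theta=n\theta$, so

$$(\theta/\mu)^m\le\det(DH)\le\theta^n .$$

This is the first inequality in (5). The second follows from $\theta\le e^{\theta-1}$.

(ii) Let $s_i$, $r_i$ and $\beta_i$ be the sum, the sum of squares and the maximum of row $i$ of $A$. Put $\delta_i=1-\beta_i$ if $\beta_i>1/2$, and $\delta_i=1$ otherwise. Entries larger than $1/2$ lie in distinct columns. Choosing one from each row that has one, and extending the choice to a permutation, shows that $\Delta(A)\le\sum_i\delta_i$.

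If $\beta_i>1/2$, then $r_i\le s_i-\beta_i(1-\beta_i)\le s_i-\delta_i/2$. Otherwise $r_i\le s_i/2$. In both cases

$$r_i\le\exp(s_i-1-\delta_i/2).$$

Also $r_i+\mu\le\bar\mu e^{s_i}$, where $\bar\mu=\max\{1,\mu\}$. Since $\sum_is_i=n$, Hadamard's inequality gives

$$1\le\prod_{i\notin\mathcal K}r_i\prod_{i\in\mathcal K}(r_i+\mu)\le\bar\mu^m\exp\Big(m-\frac{\Delta(A)-m}{2}\Big).$$

If $\Delta(A)>3m$, this forces $\bar\mu>1$. Hence $\bar\mu=\mu$, and (6) follows. ∎

Thus a stochastic network can be controlled with bounded energy from $m$ nodes only if it lies within distance $O(m)$ of a permutation, whatever its centralities are.

**Remark 4.** The first inequality in (5) is an equality for $m$ disjoint directed paths with $n/m$ nodes each and a common weight in $(0,1]$.

Bound (6) is optimal up to its constants. Take $A=\rho Q+(1-\rho)\mathbf 1\mathbf 1^\top/n$ with $1/2\le\rho<1$, where $Q$ has $m$ cycles of length at most $\lceil n/m\rceil$. Then $\Delta(A)=(1-\rho)(n-1)$. The limit argument in the proof of Theorem 2 gives $\Lambda(A,m)\ge\rho^{2(n-1)/m}\ge e^{-3\Delta(A)/m}$.

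An irreducible stochastic matrix is *reversible* if $\tilde A$ is symmetric. Its eigenvalues $\lambda_j$ then lie in $[-1,1]$. For such matrices, (2) is naturally expressed through the Green function of the unit disk,

$$G(z,x)=\log\frac{1-zx}{|z-x|}\ \ge0 .$$

**Corollary 1.** *If $A$ is reversible, then for all $z\in(-1,1)$ and $R>0$,*

$$m\log\Big(1+\frac{1+|z|}{1-|z|}\,\frac{\kappa}{\Lambda(A,m)}\Big)\ge2\sum_{j=1}^n\min\{G(z,\lambda_j),R\}-2mR .$$

*Proof.* Apply Theorem 1 to $(\tilde A,\Pi^{1/2}B_{\mathcal K})$ and divide by $\det(I-z\tilde A)^2$. This gives $\det(XX^\top+YY^\top)\ge1$, where

$$X=(I-z\tilde A)^{-1}(\tilde A-zI),\qquad \|Y\|^2\le\frac{1+|z|}{1-|z|}\,\frac{\kappa}{\lambda_{\min}(\mathcal W_{\mathcal K,T})}.$$

The eigenvalues of $XX^\top$ are $e^{-2G(z,\lambda_j)}\le1$. Apply Lemma 2, and note that omitting $m$ terms from the truncated sum lowers it by at most $mR$. ∎

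Suppose that $A_n$ are reversible matrices with bounded $\kappa$, and that their eigenvalue distributions converge weakly to $\nu$. Then, for a constant $C_z$ and every $\gamma\in(0,1)$,

$$\liminf_{n\to\infty}\ \gamma\log\Big(1+\frac{C_z}{\Lambda(A_n,\lfloor\gamma n\rfloor)}\Big)\ge2\int\min\{G(z,x),R\}\,d\nu(x)-2\gamma R. \tag{7}$$

If $\nu(\{z\})>\gamma$, letting $R\to\infty$ shows that $\Lambda(A_n,\lfloor\gamma n\rfloor)\to0$. When most nodes look alike, such atoms are the only obstruction to control by an arbitrarily small fraction of the nodes.

**Theorem 4.** *Let $A_n$ be reversible matrices of size $n\to\infty$ with bounded $\kappa$. Let $\nu$ be a probability measure on $[-1,1]$ with no mass at $\pm1$. Suppose that, for every $t\ge0$,*

$$\frac1n\sum_i\Big|(A_n^t)_{ii}-\int x^t\,d\nu\Big|\to0. \tag{8}$$

*Then $\liminf_n\Lambda(A_n,\lfloor\gamma n\rfloor)>0$ holds for every $\gamma\in(0,1)$ if and only if $\nu$ has no atoms.*

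The proof is in Appendix A. The theorem covers vertex-transitive graphs with convergent spectra. It also covers regular graphs of fixed degree with few short cycles, such as random regular graphs, for which $\nu$ is the atomless Kesten–McKay law [15].

## V. Examples

In this section $C$ is the weighted adjacency matrix of a graph without loops, and $A=C\operatorname{diag}(\mathbf 1^\top C)^{-1}$ is the associated random walk.

**Example 1 (Arbitrary graphs).** Let the graph be directed or undirected, with arbitrary positive weights. Each column of $A_\alpha$ has squared norm at most $1-2\alpha(1-\alpha)$. By (5),

$$\Lambda(A_\alpha,m)\le\exp\Big(1-2\alpha(1-\alpha)\frac nm\Big) \tag{9}$$

whenever the exponent is negative. So, for fixed $\alpha\in(0,1)$, every lazy random walk needs unbounded energy if $m=o(n)$.

In [1] this was proved for $m=o(n/\log n)$ on Barabási–Albert graphs, and for $m=o(n^{1-2/d}/\log n)$ on arrays of dimension $d\ge3$. Asymmetric weights were only simulated there. When the walk is reversible and $\kappa$ is bounded, the range $m=o(n)$ can also be reached with [6], but (9) needs neither property. For instance, a lazy walk on a path with constant drift has exponentially large $\kappa$ and still obeys (9). Large heterogeneity therefore does not imply easy control.

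Laziness is unnecessary on a connected undirected graph with $n\ge3$ and weights in $[a,b]$, where $a>0$. For any permutation $\tau$, we have $1-A_{\tau(j)j}\ge a/(a+b)$ unless $j$ is a leaf and $\tau(j)$ is its neighbor. Such leaves are mapped injectively to non-leaves, so there are at most $n/2$ of them. Thus $\Delta(A)\ge an/(2(a+b))$, and (6) gives

$$\Lambda(A,m)\le\exp\Big(\frac32-\frac{a}{4(a+b)}\,\frac nm\Big)$$

whenever the exponent is negative.

**Example 2 (Erdős–Rényi graphs).** Take edge probability $c\log n/n$ with $c>1$, and weights in $[a,b]$, as in [1]. With high probability all degrees are at least $c'\log n$ for some $c'>0$ [16]. Then $\|A\|_F^2\le bn/(ac'\log n)$. For every fixed $\gamma<1$ and all $m\le\gamma n$, Theorem 3 gives

$$\Lambda(A_\alpha,m)\le\frac{1+\alpha}{1-\alpha}\Big(\frac{b}{ac'(1-\gamma)\log n}\Big)^{1/\gamma-1}\longrightarrow0 .$$

Hence no fixed fraction of the nodes smaller than one keeps the energy bounded. This answers the last question of [1] in the negative.

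**Example 3 (Arrays).** Let the graph be the product of $d$ paths with $k$ nodes each, so that $n=k^d$, and let all weights be $1$. Gramians of lattices were studied in [17]. Here we determine the rate under the best placement of the control nodes. With $d\theta$ the uniform probability measure on the torus $\mathbb T^d$, put

$$\varphi(\theta)=\alpha+\frac{1-\alpha}{d}\sum_{l=1}^d\cos\theta_l,\qquad U=\sup_{|z|<1}\int_{\mathbb T^d}G(z,\varphi(\theta))\,d\theta .$$

**Theorem 5.** *Fix $d\ge1$ and $\alpha\in[0,1)$. For every $\varepsilon>0$ there is $\gamma_0>0$ such that, for each $\gamma\in(0,\gamma_0)$ and all sufficiently large $k$,*

$$\big|\gamma\log\Lambda(A_\alpha,\lfloor\gamma n\rfloor)+2U\big|\le\varepsilon .$$

The proof is in Appendix B. For $\alpha=0$ and $d\le2$ the constant is explicit. Jensen's inequality gives $\int\log(1-z\varphi)\le0$, and the mean of $\log|z-c\cos u|$ over $u$ is at least $\log(|c|/2)$. Both are equalities at $z=0$. For $d=2$, the symbol $\varphi$ is distributed as $\cos u\cos u'$ with independent uniform angles. Hence $U=\log2$ for $d=1$, and $U=\log4$ for $d=2$.

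In the limit of Theorem 5, the optimal worst-case energy is therefore $4^{(1+o(1))n/m}$ on the path and $16^{(1+o(1))n/m}$ on the square grid. Bound (1) gives no information in these two dimensions.

## VI. Conclusions and future directions

A single determinant inequality gives the optimal form of (1), removes centrality and spectral gap from the stochastic case, and identifies the energy exponent of lattices.

Two questions remain open. We have not determined the supremum in Theorem 2 beyond a factor two when $m$ does not divide $n-1$. We also do not know whether the rate given by (7) is attained outside lattices, for example on random regular graphs. There, Theorem 4 gives bounded energy for each fixed fraction of control nodes, but not the exponent.

## Appendix A. Proofs and additional results

*Proof of Lemma 2.* By continuity we may assume that $X$ is invertible. Choose $V$ with $m$ orthonormal columns such that $YY^\top\preceq yVV^\top$. The determinant is then at most

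$$\det(XX^\top)\det\big(I+yV^\top(XX^\top)^{-1}V\big).$$

By interlacing, the ordered eigenvalues of $V^\top(XX^\top)^{-1}V$ are at most $1/s_n,\dots,1/s_{n-m+1}$. ∎

Both converse theorems rest on the fact that a few hard directions can be repaired by a few extra control nodes. We use the dual-set sparsification lemma of Boutsidis, Drineas and Magdon-Ismail [18], which reads as follows. Suppose that $\sum_{i=1}^na_ia_i^\top=I_p$ and $\sum_{i=1}^nb_ib_i^\top=I_\ell$, and let $s$ be an integer with $p<s\le n$. Then there are weights $c_i\ge0$, at most $s$ of them nonzero, with

$$\sum_ic_ia_ia_i^\top\succeq(1-\sqrt{p/s})^2I,\qquad\sum_ic_ib_ib_i^\top\preceq(1+\sqrt{\ell/s})^2I .$$

**Lemma 3.** *Let $1\le p\le n/4$ and $0<\omega\le1$. Suppose that $\mathcal W_{\mathcal K_0,T}$ has at most $p$ eigenvalues smaller than $\omega$. Then some $\mathcal K$ with $|\mathcal K|\le|\mathcal K_0|+4p$ satisfies $\lambda_{\min}(\mathcal W_{\mathcal K,T})\ge\omega p/(17n)$.*

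*Proof.* Let $V$ be the span of $p$ lowest eigenvectors. Apply the cited lemma with $a_i^\top$ the rows of an orthonormal basis matrix of $V$, with $b_i=e_i$, and with $s=4p$. All weights are at most $n/p$. Their support $\mathcal K_1$ therefore satisfies $\|B_{\mathcal K_1}^\top y\|^2\ge\frac p{4n}\|y\|^2$ for $y\in V$.

Let $\mathcal K=\mathcal K_0\cup\mathcal K_1$. Write $x=y+u$ with $y\in V$ and $u\perp V$, and put $E=x^\top\mathcal W_{\mathcal K,T}x$. Then $\|u\|^2\le E/\omega$ and $\|B_{\mathcal K_1}^\top x\|^2\le E$. Hence $\|B_{\mathcal K_1}^\top y\|^2\le4E/\omega$, and $\|x\|^2\le(1+16n/p)E/\omega$. ∎

*Proof of Theorem 4.* Condition (8) implies that the eigenvalue distributions converge weakly to $\nu$, so necessity follows from (7).

For sufficiency, assume that $\nu$ has no atoms. Replacing $A_n$ by the symmetric matrix $S=\tilde A_n$ changes $\Lambda$ by at most a factor $\kappa$ and preserves (8). So we work with $S$. For an integer $\tau\ge1$ put

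$$M_j=\frac1\tau\sum_{t=0}^{\tau-1}e^{\mathrm itS}e_je_j^\top e^{-\mathrm itS},\qquad\text{so that}\quad\sum_jM_j=I .$$

By (8),

$$\frac1n\sum_j\|M_j\|_F^2=\frac1{n\tau^2}\sum_{j,s,t}\big|(e^{\mathrm i(t-s)S})_{jj}\big|^2\longrightarrow\iint\Big|\frac1\tau\sum_{t=0}^{\tau-1}e^{\mathrm it(x-y)}\Big|^2d\nu(x)\,d\nu(y).$$

As in Wiener's lemma, the limit tends to $0$ as $\tau\to\infty$, because $\nu$ has no atoms and $|x-y|<2\pi$. Fix $\tau$ such that $\sum_j\|M_j\|_F^2\le\gamma^2n/320$ for large $n$.

Put each node in $\mathcal K_0$ independently with probability $\gamma/4$, and let $M=\sum_{j\in\mathcal K_0}M_j$. Then $\mathbb E\|M-\frac\gamma4I\|_F^2\le\frac\gamma4\sum_j\|M_j\|_F^2$. By Markov's inequality, some outcome satisfies

$$|\mathcal K_0|\le\gamma n/2,\qquad\|M-\tfrac\gamma4I\|_F^2\le\gamma^3n/640 .$$

For this outcome, $M$ has at most $\gamma n/10$ eigenvalues below $\gamma/8$.

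Put $\varepsilon_T=\sum_{l\ge T}\tau^l/l!$. Expanding the exponential gives, for $0\le t<\tau$,

$$\|B_{\mathcal K_0}^\top e^{-\mathrm itS}x\|\le e^\tau(x^*\mathcal W_{\mathcal K_0,T}\,x)^{1/2}+\varepsilon_T\|x\| .$$

Hence $M\preceq2e^{2\tau}\mathcal W_{\mathcal K_0,T}+2\varepsilon_T^2I$. Choose $T$ with $2\varepsilon_T^2\le\gamma/16$. Then $\mathcal W_{\mathcal K_0,T}$ has at most $\gamma n/10$ eigenvalues below $\omega=\gamma e^{-2\tau}/32$. Lemma 3 with $p=\lceil\gamma n/10\rceil$ gives $\Lambda(S,\lfloor\gamma n\rfloor)\ge\omega\gamma/170$ for large $n$. ∎

## Appendix B. Detailed calculations for Example 3

Here $c$ and $C$ denote positive constants depending only on $d$ and $\alpha$. We repeatedly use the following fact: for any $y$, the set $\{u:|\cos u-y|\le h\}$ consists of at most two arcs, of total length $O(\sqrt h)$. In particular, $0<U<\infty$.

**Upper bound.** The degrees lie in $[d,2d]$, so $\kappa\le2$. For each $t$, all but $o(n)$ nodes are farther than $t$ from the boundary. Hence $n^{-1}\operatorname{tr}A_\alpha^t\to\int\varphi^t$, and (7) applies with $\nu$ the law of $\varphi$. Let $\gamma\to0$, then $R\to\infty$, and optimize over $z$. This gives

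$$\limsup_{\gamma\to0}\ \limsup_{k\to\infty}\ \gamma\log\Lambda\le-2U .$$

**Lower bound.** Fix a large integer $L$, and now write $N=L^d$. Let $\Xi\subset\mathbb T^d$ be the subgroup of the $N$ points whose coordinates are multiples of $2\pi/L$. For $\theta\in\mathbb T^d$ put $x_\xi=\varphi(\theta+\xi)$, and define

$$H_T(\theta)=\frac1N\Big[\sum_{t<T}(x_\xi x_{\xi'})^t\Big]_{\xi,\xi'\in\Xi}.$$

*Step 1: the numbers $x_\xi$ are well spread.* Fixing all coordinates of $\xi$ but one shows that, for all $\theta$, $y$ and $h$,

$$\#\{\xi:|x_\xi-y|\le h\}\le CN(\sqrt h+1/L). \tag{10}$$

Let $\xi\ne\xi'$, and choose $l$ with $\xi_l\ne\xi'_l$. As a function of $\theta_l$, the difference $x_\xi-x_{\xi'}$ is a constant plus a sinusoid of amplitude at least $c/L$. So $|x_\xi-x_{\xi'}|\le N^{-9}$ holds on a set of measure at most $CN^{-4}$.

Call $\theta$ *good* if all $|x_\xi|<1$ and all these differences exceed $N^{-9}$. The other $\theta$ form a set of measure at most $CN^{-2}$.

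For $0<\eta<1$, the function

$$G_\eta(x,y)=\log\frac{\max\{1-xy,\eta\}}{\max\{|x-y|,\eta\}}$$

is continuous on $[-1,1]^2$. It satisfies $0\le G_\eta\le G\le G_\eta+\log_+(\eta/|x-y|)$.

Let $\theta$ be good. The average of $G_\eta(x_\xi,x_{\xi'})$ over $\xi'$ is a Riemann sum, so it is at most $U+o(1)$ as $L\to\infty$, uniformly in $\theta$ and $\xi$. By (10),

$$\frac1N\sum_{\xi'\ne\xi}\log_+\frac{\eta}{|x_\xi-x_{\xi'}|}\le C\int_{N^{-9}}^{\eta}\Big(\sqrt h+\frac1L\Big)\frac{dh}h\le C\sqrt\eta+C\,\frac{\log N}L .$$

Since $\eta$ is arbitrary, there are positive numbers $\varepsilon_L\to0$ such that

$$\sum_{\xi'\ne\xi}G(x_\xi,x_{\xi'})\le N(U+\varepsilon_L)$$

for all good $\theta$ and all $\xi$.

*Step 2: single-input blocks.* As in the single-input analysis of [12], we use the Cauchy structure of the Gramian. For good $\theta$ we have $H_\infty=N^{-1}[(1-x_\xi x_{\xi'})^{-1}]$, and Cauchy's determinant formula gives

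$$(H_\infty^{-1})_{\xi\xi}=N(1-x_\xi^2)\exp\Big(2\sum_{\xi'\ne\xi}G(x_\xi,x_{\xi'})\Big).$$

Taking the trace yields $\lambda_{\min}(H_\infty)\ge2\omega$, where

$$\omega=\tfrac12N^{-2}e^{-2N(U+\varepsilon_L)}.$$

The matrices $H_T$ increase to $H_\infty$. So we can fix $T$, independent of $k$, such that the closed set $Z=\{\theta:\lambda_{\min}(H_T(\theta))\le\omega\}$ has measure at most $CN^{-2}$.

*Step 3: passage to the array.* Consider first the lazy walk on the discrete torus of side $k'=L\lceil k/L\rceil$. Control the nodes whose coordinates are all multiples of $L$. In the Fourier basis, indexed by the grid $\frac{2\pi}{k'}\mathbb Z^d\subset\mathbb T^d$, the walk is diagonal with entries $\varphi(\theta)$. The matrix $BB^\top$ has entry $1/N$ when the two frequencies differ by an element of $\Xi$, and $0$ otherwise.

The Gramian is thus block diagonal, with one block $H_T(\theta)$ for each coset of $\Xi$. Its number of eigenvalues below $\omega$ is at most the number of grid points in $Z$. Since $Z$ is closed, this number is at most $(CN^{-2}+o(1))n$ as $k\to\infty$.

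Identify the array with the subset $\{0,\dots,k-1\}^d$ of the torus, and let $\mathcal K_0$ be the set of control nodes it contains. Then $|\mathcal K_0|=(1+o(1))n/N$. The two Gramians have the same quadratic form on vectors supported farther than $T$ from the boundary of the array. These vectors form a subspace of dimension $n-o(n)$. By the Courant–Fischer theorem, there is a constant $C_1$, depending only on $d$ and $\alpha$, such that $\mathcal W_{\mathcal K_0,T}$ has at most $p=\lceil C_1n/N^2\rceil$ eigenvalues below $\omega$ for large $k$.

*Step 4: conclusion.* Given a small $\gamma$, let $L$ be the least integer with $N^{-1}+5C_1N^{-2}<\gamma$. Then $L\to\infty$ and $\gamma N\to1$ as $\gamma\to0$. For large $k$ we have $|\mathcal K_0|+4p\le\lfloor\gamma n\rfloor$, so Lemma 3 gives

$$\Lambda(A_\alpha,\lfloor\gamma n\rfloor)\ge cN^{-4}e^{-2N(U+\varepsilon_L)}.$$

Therefore $\liminf_{\gamma\to0}\liminf_{k\to\infty}\gamma\log\Lambda\ge-2U$, which proves Theorem 5. ∎
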